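# Exact solutions and their stability for evolving networks with nonlinear attachment and deletion of nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of networks that both gain and lose vertices have been solved exactly when new vertices attach uniformly or in proportion to degree. Here we treat nonlinear attachment. For every sublinear kernel, in growing and constant-size networks, we show that the rate equation has a unique stationary degree distribution and give it in exact form. For a class of kernels that contains $(k+1)^\nu$ for all $\nu<1$, we prove that the random network converges to this distribution. Convergence cannot, however, be taken for granted. For each positive deletion rate we construct a nondecreasing kernel, taking only three values, whose stationary solution is unstable to oscillations. We prove that, with probability one, a growing network with this kernel has no limiting degree distribution.

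## I. Introduction

Much of the theory of growing networks concerns how the attachment kernel $f_k$, the relative chance that a vertex of degree $k$ receives a new edge, determines the degree distribution. When vertices are only added, this is well understood. Linear kernels give power laws [1], sublinear powers give stretched exponentials [2], and for trees an embedding in a branching process proves convergence for very general kernels [3].

Less is known when vertices are also deleted. Moore, Ghoshal, and Newman [4] solved the stationary rate equation for uniform attachment at constant size, and for linear attachment with or without growth. Power laws in related linear models were proved in [5, 6]. Later work has found the tails for affine kernels by an asymptotic ansatz [7], treated time-dependent and shrinking networks [8], and, for uniform attachment, obtained local limits [9] and solutions with clustering [10]. Ghoshal and Newman [11] solved the inverse problem of finding a kernel for which a given distribution is stationary. Deijfen [12] allows general kernels, but in that model the edges of dead vertices still count toward the fitness of their neighbors.

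For uniform and affine kernels, the normalization of the attachment probability is fixed by the mean degree, so the rate equation is effectively linear. For other kernels the normalization feeds back on the whole distribution, and once edges can be lost the branching-process embedding no longer removes this feedback. To our knowledge it has remained open whether such networks have a limiting degree distribution.

In this paper we obtain three results for the model of [4]. First, we find the stationary distribution, and prove it unique, for a family that includes all sublinear kernels as well as the kernels of [4]. Second, we give a checkable condition on the kernel under which the stationary solution attracts all others. For sublinear kernels satisfying it, we prove that the random network itself converges. Third, we show that some condition is needed: at any positive deletion rate, however small, there is a bounded nondecreasing kernel for which a growing network never settles down.

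## II. The model

At each step a new vertex is joined to $c\ge1$ distinct existing vertices, drawn one after another with probabilities proportional to $f_k$. Then, with probability $r\in(0,1]$, a uniformly chosen vertex is deleted with its edges. The number of vertices $n$ grows if $r<1$ and is constant if $r=1$. We let steps occur at rate $n$ in continuous time $t$, which does not alter the sequence of graphs.

We start from a simple graph on $n_0\ge c$ vertices, ordered so that each has at most $c$ edges to earlier ones. The dynamics preserves this property, so the mean degree always satisfies $\langle k\rangle\le2c$. (Any other initial graph acquires the property once its original vertices have been deleted.)

We assume that $f_0\ge0$, that $f_k>0$ for $k\ge1$, and that for some $a\ge0$

$$f_k=ak+o(k),\qquad f_k\ge ak. \tag{1}$$

The kernel is *sublinear* if $a=0$. Our statements about the random network, as opposed to its rate equation, are for sublinear kernels with $f_0>0$.

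Let $p_k$ be the fraction of vertices of degree $k$. We treat $p$ as a row vector and write $\|\cdot\|$ for the $\ell^1$ norm. The letter $C$ denotes positive constants that may change from line to line.

### A. Rate equation

In our time variable the rate equation of [4] reads

$$\dot p_k=\delta_{kc}-p_k+\lambda(f_{k-1}p_{k-1}-f_kp_k)+r[(k+1)p_{k+1}-kp_k],\qquad \lambda=\frac{c}{\langle f\rangle}. \tag{2}$$

Solutions are understood to be probability distributions with finite mean and locally bounded $\lambda$. Define $(B\phi)_k=f_k(\phi_{k+1}-\phi_k)$ and $(D\phi)_k=k(\phi_{k-1}-\phi_k)$. Then (2) is $\dot p=\delta_c-p+pL$, where $L=\lambda B+rD$ generates a birth–death chain $X_t$, the degree of a surviving vertex.

Regard $\lambda(t)$ for the moment as given, and let $P_{s,t}$ be the transition matrix of $X$. The rates are at most linear, so $X$ does not explode and has finite moments at finite times. We have

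$$p(t)=e^{-(t-t_0)}p(t_0)P_{t_0,t}+\int_{t_0}^t e^{-(t-s)}\delta_cP_{s,t}\,ds, \tag{3}$$

because the right side is the minimal nonnegative solution and already has mass one. If $\lambda\le\lambda_+$ with $\lambda_+a<1+r$, then (1) and Gronwall's inequality give, for some $\kappa\in(0,1)$,

$$\mathbb E[X_t\mid X_s=k]\le C(k+1)e^{(1-\kappa)(t-s)}. \tag{4}$$

The mean degree obeys

$$\frac{d\langle k\rangle}{dt}=c+\lambda\langle f\rangle-(1+r)\langle k\rangle. \tag{5}$$

We call a solution of (2) *eternal* if it is defined for all real $t$, with $\langle k\rangle$ and $\lambda$ bounded. Since $\lambda\langle f\rangle=c$, Eq. (5) forces an eternal solution to have

$$\langle k\rangle=\frac{2c}{1+r},\qquad \lambda a\le\frac{1+r}{2} \tag{6}$$

at all times. It also satisfies (3) with $t_0=-\infty$.

Eternal solutions describe the long-time behavior of all others, provided $a>0$ or $f_0>0$. Indeed, for any solution $\langle k\rangle\to2c/(1+r)$, so $\lambda$ is eventually bounded and (4) applies. In (3), ages above $T$ then contribute $O(e^{-\kappa T})$ to the mean, while smaller ages contribute a bounded second moment. Degrees are therefore uniformly integrable. By the Arzelà–Ascoli theorem, every sequence $t_j\to\infty$ has a subsequence along which $p(t_j+\cdot)$ converges to an eternal solution.

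### B. Accuracy of the rate equation

We now establish the same property for the random network, by the limit-set method of stochastic approximation [13]. Let $f$ be sublinear with $f_0>0$.

At least half the vertices have degree at most $4c$, so $\langle f\rangle$ lies between two positive constants. Degrees are less than $n$, so the largest weight is $o(n)$. A vertex of degree $k$ thus gains an edge in one step with probability $(\lambda f_k/n)(1+o(1))$, uniformly over graphs, and the $o(1)$ is $O(1/n)$ if $f$ is bounded. In the deletion, a vertex of degree $k$ loses an edge with probability exactly $rk/(n+1)$, whatever the degree correlations. Writing $F(p)$ for the right side of (2), we obtain

$$p(t)=p(0)+\int_0^t[F(p)+H]\,ds+W(t), \tag{7}$$

where $W$ is a martingale.

The error $H$ has three sources: the correction to the attachment probability, the replacement of $n+1$ by $n$, and the effect on the deletion of the $c+1$ degrees just changed by the addition. Each $H_k$ tends to zero uniformly as $n\to\infty$. If $f$ is bounded, the vertices involved have bounded mean degree and $\|H\|\le C/n$.

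A step that deletes a vertex of degree $k$ changes $p$ by at most $C(k+1)/n$ in norm, and any other step by at most $C/n$. The predictable quadratic variation of $W_k$ therefore grows at rate at most $C\langle(k+1)^2\rangle/n$.

To bound moments, note that sublinearity limits the expected increase of $\sum_vk_v^j$ in one addition to $C_j+\frac12\langle k^j\rangle$. A uniform deletion does not increase $\langle k^j\rangle$ on average. The drift of $\langle k^j\rangle$ is thus at most $\frac n{n+1}(C_j-\frac12\langle k^j\rangle)$, and

$$\mathbb E\langle k^j\rangle_t\le 4C_j+e^{-t/4}\langle k^j\rangle_0. \tag{8}$$

If $r<1$, then $n$ is a Yule process and grows exponentially. By (8) each $W_k$ has finite total quadratic variation, and so converges almost surely. The bound $\langle k\rangle\le2c$ turns coordinatewise convergence of $p$ into convergence in norm and convergence of $\langle f\rangle$. Hence, almost surely, every sequence $t_j\to\infty$ has a subsequence along which $p(t_j+\cdot)$ converges to an eternal solution.

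If $r=1$, take networks of sizes $n_j\to\infty$ at times $t_j$ with $t_j/\log n_j\to\infty$. By (8) and Doob's inequality, the increments of each $W_k$ over bounded windows around $t_j$ vanish in mean square. They vanish almost surely along a subsequence, and the same conclusion follows.

## III. Solutions for nonlinear kernels

We first find the stationary solution, then give conditions under which it is reached, and finally exhibit a case in which it is not.

### A. The stationary distribution

For constant $\lambda$, Eq. (3) says that the stationary $p$ is the final state of the chain $X$, started at $c$ and killed at rate 1. Equivalently, $p_k$ is the mean time this chain spends at $k$. Such quantities have classical continued-fraction expressions [14], which we derive in the form we need.

Put $b_k=\lambda f_k$ and $d_k=1+rk$. Let $x_k$ and $y_k$ be the probabilities that the killed chain, started at $k$, ever reaches $k-1$ and $k+1$ respectively. Conditioning on the first jump gives

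$$x_k=\frac{rk}{d_k+b_k(1-x_{k+1})},\qquad y_k=\frac{b_k}{d_k+b_k-rk\,y_{k-1}}. \tag{9}$$

The second fraction terminates. The first converges, since setting $x_j=0$ amounts to killing the chain at $j$, and the chain does not explode.

Counting returns to $c$ gives $p_c$. For $k>c$, the mean number of jumps $k-1\to k$ is $b_{k-1}p_{k-1}$, and each is reversed with probability $x_k$, so $rkp_k=b_{k-1}p_{k-1}x_k$. For $k<c$, each jump $k+1\to k$ is followed by a mean time $1/(d_k+b_k-rky_{k-1})$ at $k$ before reversal or death. Thus

$$p_c=\frac1{d_c+b_c(1-x_{c+1})-rc\,y_{c-1}},\qquad 
p_k=\begin{cases}\displaystyle p_c\prod_{j=c+1}^k\frac{b_{j-1}x_j}{rj},&k>c,\\[3mm] \displaystyle p_c\prod_{j=k}^{c-1}\frac{r(j+1)}{d_j+b_j-rj\,y_{j-1}},&k<c.\end{cases} \tag{10}$$

It remains to fix $\lambda$. Let $m(\lambda)$ be the mean of (10). When it is finite, (5) gives $(1+r)m=c+\lambda\langle f\rangle$, so the condition $\lambda\langle f\rangle=c$ is equivalent to

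$$m(\lambda)=\frac{2c}{1+r}. \tag{11}$$

The same identity and (1) give $(1+r-\lambda a)m\ge c$, so we need consider only $\lambda a<1+r$. In this range $m$ is finite and continuous by (4). It is strictly increasing, because chains with different $\lambda$ can be coupled to stay ordered, and they separate with positive probability.

We have $m(0)=c/(1+r)$, and $m$ diverges at the upper end of the range. For $a>0$ this follows from the last inequality. For $a=0$, the coupling bounds $\sum_{k\ge c}p_k$ away from zero. A bounded $m$ would then bound $\langle f\rangle$ away from zero, contradicting $(1+r)m\ge\lambda\langle f\rangle$ as $\lambda\to\infty$.

*Thus, for every kernel satisfying (1), the rate equation has exactly one stationary solution $p^*$. It is given by (9) and (10), with $\lambda$ the unique root of (11).*

For $f_k=k$ the root is $\lambda=(1+r)/2$, and for $f_k=1$ it is $\lambda=c$. By uniqueness, (10) then reproduces the solutions of [4].

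The tail is easily extracted for sublinear kernels with $\sum_k f_k/k^2<\infty$. From (9),

$$\frac1{x_k}=1+\frac{1+b_k(1-x_{k+1})}{rk}.$$

For large $k$ this gives $1-x_k\le1/(rk)+\frac12(1-x_{k+1})$, and iteration yields $1-x_k\le2/(rk)$. Hence $\log x_k=-1/(rk)+O((1+f_k)/k^2)$, and

$$p_k^*\sim C\,k^{-1/r}\,\frac{(\lambda/r)^k}{k!}\prod_{j=c}^{k-1}f_j. \tag{12}$$

For $f_k=(k+1)^\nu$ with $\nu<1$, the tail is $Ck^{-1/r}(\lambda/r)^k(k!)^{\nu-1}$. At $\nu=0$ and $r=1$ this agrees with the tail $c^k/(k+1)!$ found in [4].

### B. Convergence to the stationary distribution

Call a kernel *regular* if it is nonincreasing, or if there are numbers $0=\eta_0\le\eta_1\le\eta_2\le\cdots$ such that, with $\rho_k=k/(k+\eta_k)$ for $k\ge1$,

$$k(f_k-f_{k-1})\le\rho_kf_k,\qquad \beta_k:=\rho_kf_k-f_{k-1}\ \text{ is nondecreasing}. \tag{13}$$

Two choices of $\eta_k$ supply many examples. Taking $\eta_k=0$ covers all convex kernels with $f_k/k$ nonincreasing, including $k+k_0$ for $k_0\ge0$. Taking $\eta_k=k(f_k/f_{k-1}-1)$ makes $\beta_k=0$, and works whenever this sequence is nondecreasing and lies in $[0,1]$.

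For $f_k=(k+k_0)^\nu$ with $k_0\ge1$ and $0\le\nu\le1$, the second choice is the product of $k/w$ and $w[(1+1/w)^\nu-1]$, where $w=k+k_0-1$. Both factors are nondecreasing and lie in $[0,1]$. These kernels are nonincreasing for $\nu<0$, so they are regular for all $\nu\le1$.

We will show that a regular kernel has only one eternal solution. The key fact is that a brief increase of $\lambda$ raises the final expected degree of a vertex at least as much when it comes later in the vertex's life.

Fix any function $0\le\lambda(s)\le\lambda_+$, with $\lambda_+a<1+r$, and a final time $t$. Define

$$\phi_k(s)=\mathbb E[X_t\mid X_s=k],\qquad u_k=\phi_{k+1}-\phi_k.$$

Coupling shows that $u_k\ge0$. Also $u_k(t)=1$, and the backward equation gives

$$-\partial_su_k=\lambda(f_{k+1}u_{k+1}-f_ku_k)+r[ku_{k-1}-(k+1)u_k]. \tag{14}$$

Suppose (13) holds, and put $v_k=u_k-\rho_ku_{k-1}$ for $k\ge1$. Substitution in (14) gives

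$$\begin{aligned}-\partial_sv_k={}&\lambda(f_{k+1}v_{k+1}-f_{k-1}v_k)+r[\rho_k(k-1+\eta_{k-1})v_{k-1}-(k+1)v_k]\\&+\lambda(\beta_{k+1}-\beta_k)u_k+r\rho_k(\eta_k-\eta_{k-1})u_{k-1}.\end{aligned} \tag{15}$$

The second line is nonnegative, and $v_k(t)=1-\rho_k\ge0$. In the first line the off-diagonal coefficients are nonnegative and $O(k)$. The row sums are bounded above, because $f_k-f_{k-1}\le f_k/k\le C$ and $\rho_k(k-1+\eta_{k-1})\le k$.

By (4), $v_k=O(k)$ on bounded time intervals. So for $C$ large and any $\epsilon>0$, the function $v_k+\epsilon e^{C(t-s)}(k+1)^2$ is positive for large $k$, and by (15) it cannot have a first zero as $s$ decreases. Letting $\epsilon\to0$ gives $u_k\ge\rho_ku_{k-1}$. With (13) this implies

$$[(DB-BD)\phi]_k=f_ku_k-k(f_k-f_{k-1})u_{k-1}\ge0. \tag{16}$$

For nonincreasing kernels, (16) follows directly from $u\ge0$.

Now consider a vertex born at $s'\le s$, and define

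$$I(s',s)=\delta_cP_{s',s}B\phi(s),\qquad R(t,s)=\int_{-\infty}^se^{-(t-s')}I(s',s)\,ds'.$$

By Duhamel's formula, $I$ is the functional derivative of the vertex's expected final degree with respect to $\lambda(s)$. By (3), $R$ is the corresponding derivative of $\langle k\rangle$ at time $t$.

Since $LB-BL=r(DB-BD)$, Eq. (16) gives $\partial_sI\ge0$, whatever the function $\lambda$. In particular $I(s',s)\le I(s',t)\le Ce^{(1-\kappa)(t-s')}$ by (4). Also $I(s,s)=f_cu_c(s)\ge f_ce^{-C(t-s)}$ by (14). Hence

$$0\le R(t,s)\le Ce^{-\kappa(t-s)},\qquad d_sR(t,s)\ge C^{-1}e^{-C(t-s)}\,ds, \tag{17}$$

with constants independent of $t$ and of the choice of $\lambda$.

Take two eternal solutions, with normalizations $\lambda_0$ and $\lambda_1$. Let $\bar R$ be the average of $R$ over the functions $(1-\theta)\lambda_0+\theta\lambda_1$, $0\le\theta\le1$, and let $\Lambda(s)=\int_0^s(\lambda_1-\lambda_0)$. By (6) the two mean degrees agree, so $\int_{-\infty}^t\bar R(t,s)\Lambda'(s)\,ds=0$ for every $t$. Integrating by parts,

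$$\Lambda(t)=\int_{-\infty}^t\Lambda(s)\,\mu_t(ds),\qquad \mu_t(ds)=\frac{d_s\bar R(t,s)}{\bar R(t,t)}. \tag{18}$$

So the Lipschitz function $\Lambda$ is always an average of its own past. We show, in the manner of a Liouville theorem, that it is constant.

Suppose $\Lambda\ge U$ on $[t_0-\ell,t_0]$. Let $G_j$ be the maximum of $(U-\Lambda)^+$ on $[t_0-\ell,t_0+j]$, so that $G_0=0$. By (17), $\mu_t$ has an exponential tail and gives mass at least some fixed $\epsilon>0$ to $(-\infty,t-1]$. Applying (18) on $[t_0+j,t_0+j+1]$, and using the Lipschitz bound for $s<t_0-\ell$, we get

$$G_{j+1}\le(1-\epsilon)G_{j+1}+\epsilon G_j+Ce^{-\kappa(j+\ell)}.$$

Summing over $j$ gives

$$\Lambda(t)\ge U-Ce^{-\kappa\ell}\quad\text{for all }t\ge t_0. \tag{19}$$

The case $\ell=0$, applied to $\pm\Lambda$ with arbitrary $t_0$, shows that $\Lambda$ is bounded.

Next fix $\ell$ and choose $t_0$ with $\Lambda(t_0)$ close to $\sup\Lambda$. Equation (18), the lower bound in (17), and the Lipschitz property force $\Lambda$ to be as close as we like to $\sup\Lambda$ throughout $[t_0-\ell,t_0]$. Since $\ell$ is arbitrary, (19) gives $\Lambda(t)\to\sup\Lambda$ as $t\to\infty$. The same argument for $-\Lambda$ gives $\Lambda(t)\to\inf\Lambda$. Hence $\Lambda$ is constant and $\lambda_0=\lambda_1$. By (3), $p^*$ is the only eternal solution, and Sec. II gives our second result.

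*For a regular kernel with $a>0$ or $f_0>0$, every solution of the rate equation converges to $p^*$. For a regular sublinear kernel with $f_0>0$, so does the random network. If $r<1$, then $\|p(t)-p^*\|\to0$ almost surely. If $r=1$, then $\|p(t)-p^*\|\to0$ in probability as $n\to\infty$ and $t/\log n\to\infty$.*

### C. A kernel with an unstable stationary distribution

Now fix any $c\ge1$ and $r\in(0,1]$. Take an integer $K>c$, set $N=K+5$, and let

$$f_k=\begin{cases}\varepsilon,&k<K,\\ rK,&K\le k<N,\\ M,&k\ge N.\end{cases} \tag{20}$$

We will take $K$ large and then $\varepsilon$ small. Rare vertices climb to degree $N$ and become hubs, which take nearly all new edges and so suppress the creation of further hubs. The five intermediate degrees delay this feedback. A similar interplay of nucleation and depletion causes oscillations in Becker–Döring kinetics [15].

We choose $M$ so that the stationary value of $\lambda$ is 1. With $\lambda=1$ in (10), $\langle f\rangle$ is continuous in $M$ and diverges as $M\to\infty$. It vanishes as $\varepsilon\to0$ for bounded $M$, because $\sum_{k>c}p_k\le\varepsilon$. So for small $\varepsilon$ there is an $M>rK$ with $\langle f\rangle=c$, and $M\to\infty$ as $\varepsilon\to0$. From now on $L=B+rD$.

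A small perturbation $q$ of $p^*$ obeys $\dot q=q(L-1)+\xi\,p^*B$, where $\xi=-q\cdot f/c$. For $\operatorname{Re}z>0$, there is a mode proportional to $e^{zt}$ when $\chi(z)=0$, where

$$\chi(z)=1+\frac1c\sum_kf_kp_k^*(g_{k+1}-g_k),\qquad g=(z+1-L)^{-1}f. \tag{21}$$

We compute the limit of $\chi$ as $\varepsilon\to0$ at fixed $K$. All estimates are locally uniform in $\operatorname{Re}z>0$.

Consider first the hubs. For $k\ge N$ we have $x_k\le rk/M$. This is trivial for $k\ge M/r$, and follows for smaller $k$ by downward induction in (9), using $r\le1$. Let $J=rKp^*_{N-1}$ be the flux into degree $N$. Then $J\to0$, and (10) gives $Mp_N^*\le J$. Since $\sum_{k\ge N}p^*_k=J(1-x_N)$ and $\sum_{k<N}f_kp_k^*\to0$, we also have $MJ\to c$.

Write $g_k=\mathbb E_k\int_0^\infty e^{-(z+1)t}f_{X_t}\,dt$ and stop the chain when it hits $N-1$. This gives

$$|g_k-M/(z+1)|\le2Mx_N\cdots x_k\qquad(k\ge N).$$

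The bound is $O(1)$ for $k=N$ and uniformly $O(1/M)$ for $k>N$. The terms $k\ge N$ of (21) therefore vanish in the limit.

For $k\le N$, stopping at the hitting time $T_N$ of $N$ gives $g_k=Mh_k/(z+1)+O(1)$, where $h_k=\mathbb E_ke^{-(z+1)T_N}$. Thus

$$(z+1)(\chi-1)=(1+o(1))\sum_{k<N}\frac{f_kp_k^*}{J}(h_{k+1}-h_k)+o(1). \tag{22}$$

At low degrees, (9) and (10) give $p_c^*\to1/d_c$ and $p_k^*/p^*_{k-1}\sim\varepsilon/d_k$ for $c<k<K$. The recursion for $y_k$, with $d_k$ replaced by $z+d_k$, gives $h_k/h_{k+1}\sim\varepsilon/(z+d_k)$ for $k<K$.

At the intermediate degrees, $h_k\to\bar h_k(z)$ and $p_k^*/p_{N-1}^*\to\gamma_k$, where

$$\begin{aligned}(z+d_k+rK)\bar h_k&=rK\bar h_{k+1}+rk\bar h_{k-1}&&(K\le k<N),&\quad&\bar h_{K-1}=0,\ \bar h_N=1,\\ (d_k+rK)\gamma_k&=rK\gamma_{k-1}+r(k+1)\gamma_{k+1}&&(K<k<N),&&\gamma_{N-1}=1,\ \gamma_N=0.\end{aligned} \tag{23}$$

Each jump $K-1\to K$ leads to $N$, before reversal or death, with probability $\bar h_K(0)$. Repeated entries to $N$ are negligible because $x_N\to0$. Hence $J\sim\varepsilon p^*_{K-1}\bar h_K(0)$.

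With these estimates the terms $k<c$ of (22) are $O(\varepsilon^{c-k})$, and $\chi\to\chi_0$, where

$$(z+1)\chi_0=z+1+\frac{\bar h_K(z)}{\bar h_K(0)}\sum_{k=c}^{K-1}\Pi_k+\sum_{k=K}^{N-1}\gamma_k(\bar h_{k+1}-\bar h_k),\qquad \Pi_k=\prod_{j=k+1}^{K-1}\frac{d_j}{z+d_j}. \tag{24}$$

Now let $K$ be large and $|z|=O(\sqrt K)$. Since $(z+r)\Pi_k=(z+d_{k+1})\Pi_k-(z+d_k)\Pi_{k-1}$, the first sum telescopes:

$$(z+r)\sum_{k=c}^{K-1}\Pi_k=z+d_K-d_c\Pi_c=z+rK+O(1).$$

Put $\zeta=z/(rK)$. Up to errors $O(1/K)$, the first recursion in (23) is $\bar h_{k+1}=(2+\zeta)\bar h_k-\bar h_{k-1}$. To this accuracy the ratios $\bar h_k/\bar h_K$ for $k=K,\dots,N$ are

$$1,\quad2+\zeta,\quad3+4\zeta,\quad4+10\zeta,\quad5+20\zeta,\quad6+35\zeta.$$

So $\bar h_K(z)/\bar h_K(0)=1-\frac{35}6\zeta+O(1/K)$. Likewise $\gamma_k=N-k+O(1/K)$, and the last sum in (24) is $\frac{15}6+O(K^{-1/2})$. Altogether,

$$\begin{aligned}(z+r)(z+1)\chi_0&=(z+r)\left(z+\tfrac72\right)+\left(1-\tfrac{35}6\zeta\right)(z+rK)+O(1)\\&=z^2-\left(\tfrac43-r\right)z+rK+O(1).\end{aligned} \tag{25}$$

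The quadratic has roots with real part $\frac23-\frac r2\ge\frac16$ and imaginary parts near $\pm\sqrt{rK}$. On a circle of radius $\frac1{12}$ about either root, its modulus is of order $\sqrt K$. By Rouché's theorem, $\chi_0$ has a zero inside each circle when $K$ is large. By Hurwitz's theorem, so does $\chi$ when $\varepsilon$ is small.

*Thus for every $c\ge1$ and $r\in(0,1]$ there is a nondecreasing kernel of the form (20) whose stationary solution has a growing oscillatory mode.*

### D. Absence of a limiting distribution

It remains to show that the randomness of the network excites this mode. Results of this type go back to Pemantle [16], and are usually proved with invariant manifolds [17]. Our system is infinite-dimensional and has unbounded jumps, so we argue directly by comparing two copies of it, a device also used for saddle points in optimization [18].

Let $\chi(z_0)=0$ with $\operatorname{Re}z_0>0$, and put $S_t=e^{t(L-1)}$. The function $\chi-1$ is the Laplace transform of $p^*BS_t\cdot f/c$, which is $O(e^{-t})$. So $\chi$ is analytic for $\operatorname{Re}z>-1$ and tends to 1 as $|z|\to\infty$ in the right half-plane. We can therefore choose $\sigma\in(0,\operatorname{Re}z_0)$ such that $|\chi|$ is bounded away from zero on the line $\operatorname{Re}z=\sigma$. Define $\|q\|_\sigma^2=\int_0^\infty e^{-2\sigma t}\|q(t)\|^2dt$.

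Run two independent copies $p,p'$ from the same graph, with $n_0$ vertices and $\langle k^4\rangle\le A$. Let $\mathcal E$ be the event that both stay within distance $\delta$ of $p^*$ until time $\sigma^{-1}\log n_0$. Constants below may depend on $A$, but not on $n_0$ or on small $\delta$.

By (7), $q=p-p'$ and $\xi=-q\cdot f/c$ satisfy

$$q(t)=\int_0^t[\xi\,p^*B+Q]S_{t-s}\,ds+Z(t),\qquad Z(t)=\int_0^t[dW-dW'+(H-H')\,ds]S_{t-s}. \tag{26}$$

Here $Q$ is the difference between the two copies of the nonlinear remainder of the map $p\mapsto(c/\langle f\rangle-1)pB$. This map is smooth because $B$ is bounded and $\langle f\rangle\ge\varepsilon$. So $\|Q\|\le C$ always, and $\|Q\|\le C\delta\|q\|$ while both copies are within $\delta$ of $p^*$. On $\mathcal E$ it follows that

$$\|Q\|_\sigma\le C\delta\|q\|_\sigma+C/n_0. \tag{27}$$

All terms of (26) are bounded, so we may take Laplace transforms:

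$$c\,\chi(z)\hat\xi(z)=-\hat Q(z)\cdot g(z)-\hat Z(z)\cdot f. \tag{28}$$

Plancherel's theorem on $\operatorname{Re}z=\sigma$ and Young's inequality bound $\|\xi\|_\sigma$, and then $\|q\|_\sigma$, by $C(\|Q\|_\sigma+\|Z\|_\sigma)$. For small $\delta$ we may therefore replace $q$ by $Z$ in (27).

At $z=z_0$ the left side of (28) vanishes, and $\|\hat Q(z_0)\|\le C\|Q\|_\sigma$ by the Cauchy–Schwarz inequality. Since $\|H\|\le C/n_0$, we conclude that on $\mathcal E$

$$|Y|\le C\delta\|Z\|_\sigma+\frac C{n_0},\qquad Y=\int_0^\infty e^{-z_0s}(dW-dW')\cdot g(z_0). \tag{29}$$

We now show that $Y$ and $Z$ both have size $n_0^{-1/2}$, so that (29) must sometimes fail.

To bound $Z$, use the norms $|x|_j=(\sum_k(k+1)^j|x_k|^j)^{1/j}$ for $j=1,2$. They satisfy $\|x\|\le2|x|_2\le2|x|_1$. Also $|xS_t|_1\le Ce^{-t}|x|_1$, because $\mathbb E_kX_t\le k+M/r$. In one step, $n|\Delta p|_1\le C\sum_v(k_v+1)$, where the sum runs over the $c$ targets, the deleted vertex $w$, and its neighbors. Since

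$$\Big[\sum_{v\sim w}(k_v+1)\Big]^2\le\sum_{v\sim w}k_w(k_v+1)^2\le\sum_{v\sim w}\big[(k_w+1)^3+(k_v+1)^3\big],$$

the mean square of $n|\Delta p|_1$ is at most $C\langle(k+1)^4\rangle$. Martingale increments are orthogonal in the Hilbert norm $|\cdot|_2$, steps occur at rate $n$, and $n\ge n_0$. With (8), this gives $\mathbb E\|Z\|_\sigma^2\le C/n_0$.

For $Y$, the jump bound of Sec. II B, Eq. (8), and the Burkholder–Rosenthal inequality give $\mathbb E|Y|^4\le C/n_0^2$.

For a lower bound, consider a step in which all $c$ targets have degree $k$ and an isolated vertex is deleted. It changes $p\cdot g$ by $[g_c-g_0+c(g_{k+1}-g_k)]/n$. This is nonzero for some $k$, because $g$ is bounded and nonconstant. All $p_k^*$ are positive, so for large $n$ such steps have probability bounded below near $p^*$. Moreover $n(1)\le4en_0$ with probability at least $\frac34$. If $\mathbb P(\mathcal E)\ge\frac12$, the jumps during $0\le t\le1$ therefore give $\mathbb E|Y|^2\ge1/(Cn_0)$.

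In that case the Paley–Zygmund inequality supplies constants $\alpha\in(0,\frac12)$ and $\alpha'>0$ with $\mathbb P(|Y|\ge\alpha'n_0^{-1/2})\ge2\alpha$. For $\delta$ small and $n_0$ large, Markov's inequality shows that the bound in (29) reaches $\alpha'n_0^{-1/2}$ with probability at most $\alpha$. In either case, then, $\mathbb P(\mathcal E)\le1-\alpha$. So from any sufficiently large graph with $\langle k^4\rangle\le A$,

$$\mathbb P\big(\|p(t)-p^*\|>\delta\ \text{ for some }t\le\sigma^{-1}\log n_0\big)\ge\alpha/2, \tag{30}$$

where $\delta$ and $\alpha$ depend only on $A$ and the model parameters.

Finally let $r<1$. By (8) and Fatou's lemma, there is almost surely an integer $A$ such that $\langle k^4\rangle\le A$ at infinitely many integer times. Fix $A$ and $j$, and let $\mathcal S$ be the event that $p$ stays within $\delta(A)$ of $p^*$ from time $j$ onward. By Lévy's zero–one law, the conditional probability of $\mathcal S$ given the past tends to 1 on $\mathcal S$. But by (30) it is at most $1-\alpha/2$ at every sufficiently late time with $\langle k^4\rangle\le A$. Taking a union over $A$ and $j$, convergence to $p^*$ has probability zero. By Sec. II B, any limit of $p(t)$ would be a stationary solution, and $p^*$ is the only one.

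*Thus for every $c\ge1$ and $0<r<1$ there is a positive, nondecreasing, three-valued kernel for which the degree distribution almost surely has no limit.*

For $r=1$, Eq. (30) still holds. However close to $p^*$ such a network starts, it moves a fixed distance away within $O(\log n)$ vertex lifetimes, with probability bounded away from zero.

## IV. Discussion

We have extended the exact solutions of [4] from uniform and linear attachment to every kernel satisfying (1). The stationary distribution, Eqs. (9)–(11), is always unique. For sublinear powers its tail, Eq. (12), decays as a power of $1/k!$ at every positive deletion rate. The stretched exponential of pure growth is therefore more fragile than the power law of linear attachment, which survives for all $r<1$.

Whether a network reaches its stationary distribution is a separate question, and the answer depends on the kernel. For regular kernels, among them $(k+k_0)^\nu$ with $k_0\ge1$ and $\nu<1$, it does so for all $c$ and $r$. For the kernel (20) it does not. This failure is caused by deletion, since without deletion trees grown with the same kernel converge [3]. It also matters for network design in the spirit of [11]: making a target distribution stationary does not guarantee that the network will stay near it.

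Several questions remain open. The kernel $k^\nu$ with $0<\nu<1$, which gives isolated vertices zero weight, is covered by our exact solution but not by our convergence proof. For asymptotically linear kernels we have proved convergence only for the rate equation. Our unstable example uses widely separated weights, and we do not know how mild an unstable kernel can be. Finally, Eq. (25) suggests a limit cycle, which in a growing network would be periodic in $\log n$, but we have proved only that the distribution never settles.
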